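# Lifetime of finite-frequency prethermalization in driven systems with unbounded phase space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove bounds on heating, uniform in the system size, for the two driven models in which Correale, Cugliandolo, Schirò and Silva observed finite-frequency prethermalization. In the classical and quantum $p$-spin spherical model, the energy density grows at most as $(\ln t/\ln\ln t)^2$. This holds for every frequency, drive amplitude, coupling strength and initial state. For the weakly coupled resonant $\phi^4$ chain, we construct the prethermal Hamiltonian to high order and show that its Gibbs state survives for a stretched-exponential time.

*Introduction* — An isolated interacting system under a periodic drive is expected to heat indefinitely [1]. Heating is provably exponentially slow when the drive is much faster than all local processes, in the laboratory frame [2] or in a rotating one [3]. A recent refinement for static systems is Ref. [4]. These theorems require bounded local interactions. For unbounded ones, slow Floquet heating has mainly been supported by statistical arguments and simulations [5].

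Correale, Cugliandolo, Schirò and Silva [6] found long energy plateaus at moderate frequency in two unbounded models, the lattice $\phi^4$ chain and the $p$-spin spherical model (PSM). Their evidence is numerical, complemented for the chain by a formal leading-order multiple-scale analysis. They obtained no bound on the lifetime, and did not apply that analysis to the many-body PSM.

The closest rigorous results do not cover these problems. For the *undriven* chain, Carati and Maiocchi constructed an adiabatic invariant with a stretched-exponential lifetime in the thermodynamic limit [7]. Their argument uses an invariant Gibbs measure, which the drive removes. For a quantum particle on a *fixed* sphere with a time-analytic potential, Maspero and Robert bounded the energy by $C(\ln t)^2$ [8]. Their adiabatic method needs spectral gaps larger than the potential. In a PSM of $N$ spins this means an energy density of order $N^2$. Classical exponential averaging over one fast phase, including dimension-independent versions, is also well established [9].

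Here we bound the lifetime in both models at finite energy density, with constants independent of $N$. For the PSM no small parameter is needed, and the growth bound is below $(\ln t)^2$. All proofs are in the Supplemental Material (SM).

*The classical lattice $\phi^4$ chain* — On a ring of $N\ge3$ sites, let $H(t)=H_{\phi^4}-B_0\sin(\Omega t)\sum_ix_i$, with

$$H_{\phi^4}=\sum_i\Big[\frac{p_i^2}2+\frac{\omega_0^2}2x_i^2+\frac\lambda4x_i^4+\frac g2(x_{i+1}-x_i)^2\Big].$$

We use the resonant scaling of Ref. [6]: $(B_0,\lambda,g)=\epsilon(\tilde B_0,\tilde\lambda,\tilde g)$ and $\omega_0^2=\Omega^2-\epsilon\Delta\omega^2$, with $\tilde\lambda>0$ and $\tilde g\ge0$. Thus $H=\sum_i(p_i^2+\Omega^2x_i^2)/2+\epsilon W$. Define $z_i=(u_i,v_i)$ by

$$x_i=u_i\cos\Omega t+v_i\sin\Omega t,\qquad p_i=\Omega(v_i\cos\Omega t-u_i\sin\Omega t).$$

The time average of $W$ at fixed $z$ is

$$\overline W=\sum_i\Big[-\frac{\Delta\omega^2}4|z_i|^2+\frac{3\tilde\lambda}{32}|z_i|^4-\frac{\tilde B_0}2v_i+\frac{\tilde g}4|z_{i+1}-z_i|^2\Big].$$

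Up to normalization and sign conventions, this is the prethermal Hamiltonian $\mathcal H_F$ of Ref. [6]. Write $e(t)=\langle H_{\phi^4}\rangle_t/N$, and $S(\cdot|\cdot)$ for relative entropy.

**Theorem 1.** *The following hold for $\epsilon<\epsilon_0$. The positive constants $\epsilon_0,c,C$ depend on the fixed parameters, but not on $N$ or $\epsilon$.*

*(a) Quench. Fix $a>0$ and $0<\kappa<1/2$. Let the initial law be translation invariant with $\langle e^{a|z_0|^2}\rangle\le2$. Then, for $0\le t\le\epsilon^{-3+3\kappa}$,*

$$e(t)\le C,\qquad |\langle\overline W\rangle_t-\langle\overline W\rangle_0|\le C\epsilon^\kappa N. \tag{1}$$

*(b) Prethermal ensemble. Fix $\beta>0$. There is a time-periodic, translation-invariant Hamiltonian $\tilde K(z,t)$, of range $O(\epsilon^{-2/3})$, with*

$$|\tilde K-\overline W|\le C\epsilon^{2/3}\sum_i(1+|z_i|^4)$$

*and the following property. Let $\nu_t\propto e^{-\beta\tilde K(z,t)}dz$, and let $f_t$ be the exact evolution of $\nu_0$. Then*

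$$\frac{S(f_t|\nu_t)}N\le\frac1T,\qquad |e(t)-e_\beta|\le C\epsilon^{1/3}\qquad\text{for }0\le t\le T=e^{c\epsilon^{-2/3}}. \tag{2}$$

*Here $e_\beta$ is the mean of $\Omega^2|z_0|^2/2$ in the state $\mu\propto e^{-\beta\overline W}dz$.*

Part (a) includes the microcanonical initial conditions of Ref. [6], and goes well beyond the multiple-scale time $\epsilon^{-1}$. Part (b) shows that the plateau predicted by equilibrium statistical mechanics of $\mathcal H_F$ persists for a stretched-exponential time.

The difficulty is that a long chain always contains sites whose amplitude is too large for perturbation theory. We show that the dynamics keeps such sites rare.

*The classical and quantum $p$-spin spherical model* — Set the mass to one and impose $\sum_i\sigma_i^2=N$ exactly. With $x=\sigma/\sqrt N$ and $N\ge3$, the Hamiltonian on $L^2(S^{N-1})$ is

$$H(t)=-\frac{\hbar^2}{2N}\Delta+NV(x,t),$$

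$$V=-N^{p/2-1}\sum_{i_1<\dots<i_p}J_{i_1\dots i_p}x_{i_1}\cdots x_{i_p}-\frac{B_0\sin\Omega t}{\sqrt N}\sum_ix_i .$$

The couplings are independent centered Gaussians of variance $p!J^2/2N^{p-1}$. More generally, we allow any real potential

$$V=\sum_{d=1}^p\sum_{l=-1}^1e^{il\Omega t}M_{d,l}(x,\dots,x),\qquad \mathcal U=\sum_{d,l}\|M_{d,l}\|,$$

where $\|M\|=\sup|M(y_1,\dots,y_d)|$ over complex unit vectors. This also covers the modulated interaction studied in Ref. [6]. For the PSM, $\mathcal U\le C_pJ+|B_0|$ with probability at least $1-2e^{-N}$. Constants written $C_p$ depend only on $p$.

Let $\hat\omega=(\hbar/N)(\ell+N/2-1)$ on spherical harmonics of degree $\ell$. Then $H/N=\hat\omega^2/2+V$, up to a constant of size at most $\hbar^2/8$. Classically, $\hat\omega$ is the rotation frequency $|\dot x|$. The resonances up to order $n$ are

$$\mathcal R_n=\{l\Omega/s:\ 0\le l\le n,\ 1\le s\le pn\},\qquad l,s\in\mathbb Z .$$

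Our main result is that a frequency window avoiding them acts as a barrier.

**Theorem 2.** *Let $n\ge1$. Let $[\omega_1,\omega_2]\subset(0,\infty)$ have width $w>0$ and lie at distance at least $\delta\ge w$ from $\mathcal R_n$. If $4pn\hbar\le w$, the propagator and the spectral projections $P$ of $\hat\omega$ satisfy, for all $t,t'$,*

$$\|P_{\ge\omega_2}U(t,t')P_{\le\omega_1}\|\le\frac{|t-t'|}{t_*},\qquad t_*=\frac1\delta\Big(\frac{\delta w}{C_p\,n\,\mathcal U}\Big)^n. \tag{3}$$

*Along a classical trajectory, $|\dot x|$ needs a time at least $t_*$ to cross the window.*

At high energy such barriers exist whatever the parameters.

**Corollary.** *Fix $\eta\in(0,1/2]$ and let $\bar\omega(t)=\langle\hat\omega^2\rangle_t^{1/2}$. For every classical or quantum initial state of finite energy, and all $t\ge0$,*

$$|\bar\omega(t)-\bar\omega(0)|\le\eta\,\bar\omega(0)+C\,\frac{\ln(t+16)}{\ln\ln(t+16)}. \tag{4}$$

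*The constant depends only on $p,\eta,\Omega$ and upper bounds for $\mathcal U$ and $\hbar$.*

Hence $e(t)=O[(\ln t/\ln\ln t)^2]$, even when $N\to\infty$ is taken first. Moreover, a large energy density $e$ cannot change by a fixed fraction before a time $\exp(c\sqrt e\ln e)$.

Theorem 2 also covers the resonant weak-coupling regime, which Ref. [6] treated for $N=2$. Every point of $\mathcal R_n$ other than $\Omega$ is at least $\Omega/(n+1)$ away from $\Omega$. There is therefore a window on each side of $\Omega$ with $\delta=w=\Omega/(3n+3)$. For $\mathcal U\ll\Omega^2$, choose $n=\lfloor c(\Omega^2/\mathcal U)^{1/3}\rfloor$ with $c$ small. A classical trajectory starting at $|\dot x|=\Omega$ then keeps $|\dot x|$ within $C(\Omega\,\mathcal U)^{1/3}$ of resonance for a time $e^n/\Omega$, for every $N$.

*Discussion and conclusion* — Finite-frequency prethermalization survives the thermodynamic limit in both models. In the PSM it needs no tuning: absorbing energy speeds up the rotation on the sphere, and the only remaining resonances are of very high order.

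The results have limits. They bound heating from above, and the constants are too large for a quantitative comparison with the simulations of Ref. [6]. The chain results require small $\epsilon$, and we do not prove that a quench relaxes to the ensemble of Theorem 1(b). For the quench itself our lifetime is polynomial. Finally, the Schwinger–Dyson equations of Ref. [6] impose the spherical constraint on average, and we do not prove their equivalence to the exact constraint.

---

# Supplemental Material

Section I estimates a perturbation series common to both models. Section II proves Theorem 1. Section III proves Theorem 2 and its corollary.

## I. Perturbation theory at high order

We use the Lie-transform recursion of Ref. [10]. Let $\mathfrak g_0,\dots,\mathfrak g_n$ be seminormed spaces with a Lie bracket $\mathfrak g_k\times\mathfrak g_m\to\mathfrak g_{k+m}$. Grades above $n$ are discarded. Let $D$ be a grade-preserving derivation, and write $\operatorname{ad}A=\{A,\cdot\}$. Assume:

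- **(i)** $\|\{A,B\}\|\le\gamma k\|A\|\|B\|$ for $A\in\mathfrak g_k$, $B\in\mathfrak g_m$, $k\ge1$ and $k+m\le n$.
- **(ii)** On each $\mathfrak g_k$ with $k\ge1$ there are linear maps $\Pi,\mathcal G$ with $R+D\mathcal GR=\Pi R$, $\|\Pi R\|\le\|R\|$ and $\|\mathcal GR\|\le\|R\|/\delta$.

**Lemma 1.** *Let $V\in\mathfrak g_1$ with $\|V\|\le\mathcal U$, and put $\theta=8\gamma\mathcal U/\delta$. There are $Z=\sum_{k\ge1}Z_k$ and $\Phi=\sum_{k\ge0}\Phi_k$ such that*

$$(D+\operatorname{ad}V)\Phi=\Phi(D+\operatorname{ad}Z),\qquad\|\Phi_k\|\le\theta^k,\qquad\|Z_k\|\le2\mathcal U\theta^{k-1}.$$

*Here $Z_k\in\Pi\mathfrak g_k$, $Z_1=\Pi V$ and $\Phi_0=1$. For $k\ge1$, $\Phi_k$ is a sum of nested brackets raising the grade by $k$.*

*Proof.* Put $R_1=V$, $Y_k=\Pi R_k$, $G_k=\mathcal GR_k$, $Z_k=Y_k/k$, and

$$k\Phi_k=\sum_{j=1}^k(\operatorname{ad}G_j)\Phi_{k-j},\qquad R_k=\{V,G_{k-1}\}-\sum_{j=1}^{k-1}\Phi_jY_{k-j}.$$

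By induction and the Jacobi identity, $\Phi$ preserves brackets. With $\mathcal L=D+\operatorname{ad}V$, the recursion says $V+\mathcal LG=\Phi Y$.

Let $\mathcal N$ multiply grade $k$ by $k$, so that $[\mathcal N,\Phi]=(\operatorname{ad}G)\Phi$. For $E=\mathcal L\Phi-\Phi(D+\operatorname{ad}Z)$ we obtain

$$[\mathcal N,E]=\operatorname{ad}(V+\mathcal LG-\Phi Y)\,\Phi+(\operatorname{ad}G)E=(\operatorname{ad}G)E .$$

The grade-preserving part of $E$ vanishes, so $E=0$ by induction.

For the bounds, set $y_m=(\gamma/\delta)\sum_{k\le m}\|R_k\|\theta^{-k}$. By (i) and (ii),

$$k\|\Phi_k\|\le\sum_jj\,(\gamma\|R_j\|/\delta)\,\|\Phi_{k-j}\|.$$

With equality, this is the recursion for the Taylor coefficients of an exponential. Hence $\sum_{k=1}^m\|\Phi_k\|\theta^{-k}\le e^{y_m}-1$, and

$$y_{m+1}\le\tfrac18+\tfrac18y_m+(e^{y_m}-1)y_m .$$

Induction gives $y_m\le1/4$, and both bounds follow. ∎

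## II. Detailed calculations for the $\phi^4$ chain

### A. The effective Hamiltonian

In the rotating variables,

$$\frac{dA}{dt}=\partial_tA+\epsilon\{W,A\},\qquad\{A,B\}=\frac1\Omega\sum_i(\partial_{v_i}A\,\partial_{u_i}B-\partial_{u_i}A\,\partial_{v_i}B).$$

For $k\ge1$, let $\mathfrak g_k$ consist of families $(A_X)$ indexed by connected sets of at most $k+1$ sites. Each $A_X$ is a polynomial in $(z_i)_{i\in X}$ of degree at most $2k+2$, with time harmonics of order at most $4k$. A family represents the function $\sum_XA_X$. In particular, the site and bond terms of $W$ form an element of $\mathfrak g_1$. Put

$$\{A,B\}_X=\sum_{Y\cup Y'=X}\{A_Y,B_{Y'}\},\qquad\|A\|=\max_i\sum_{X\ni i}|A_X|_1,$$

where $|\cdot|_1$ sums the moduli of the Fourier–Taylor coefficients.

To bound a bracket, first take the terms with $i\in Y$. A monomial of $A_Y$ has at most $2k+2$ factors to differentiate. If the chosen factor sits at site $j$, only sets $Y'\ni j$ contribute, and they give at most $(2m+2)\|B\|$. The terms with $i\in Y'$ are symmetric. Hence

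$$\|\{A,B\}\|\le2(2k+2)(2m+2)\,\Omega^{-1}\|A\|\|B\|,$$

and (i) holds with $\gamma=16n/\Omega$. Condition (ii) holds with $D=\partial_t$, $\Pi$ the time average and $\delta=\Omega$.

Apply Lemma 1 to $V=\epsilon W$. Define the real polynomials $K_k=\epsilon^{-1}(\Phi Z)_k$ and $K=\sum_{k<n}K_k$, so that $K_1=\overline W$. Since $DZ+\{Z,Z\}=0$, for every $X$ we have

$$\partial_tK_X+\epsilon\{W,K\}_X=Q_X,\qquad Q=\epsilon\{W,K_{n-1}\}. \tag{S1}$$

The recursion does not depend on $n$, so we may estimate $K_k$ using the lemma with $n=k$. This gives

$$\|K_k\|\le C(C_0k\epsilon)^{k-1},\qquad\|Q\|\le C(C_0n\epsilon)^{n-1}.$$

Choose an amplitude $r\ge4$ with $q=\epsilon r^2$ small, and take $n=\lfloor1/(eC_0q)\rfloor$. Then

$$\sum_{k=2}^{n-1}k\|K_k\|r^{2k-2}\le Cq,\qquad\|Q\|r^{2n-2}\le Ce^{-n}. \tag{S2}$$

When all $|z_i|\le r$, a monomial on $X$ of degree at most $2k+2$ is bounded by $r^{2k-2}\sum_{i\in X}(1+|z_i|^4)$. We use this together with (S2).

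Call site $i$ *hot* if $|z_i|>r/2$. Let $\chi:\mathbb R^2\to\mathbb R^2$ be smooth and equal to the identity for $|z|\le r/2$, with $|\chi(z)|\le\min(|z|,r)$ and derivative bounded uniformly in $r$. Define $\tilde K$ by replacing each $z_i$ with $\chi(z_i)$ in all $K_k$ with $k\ge2$. By (S2),

$$|\tilde K-\overline W|\le Cq\sum_i(1+|z_i|^4),\qquad\sum_{X\ni i}|\tilde K_X-\overline W_X|\le Cqr^4. \tag{S3}$$

Let $\Psi=\partial_t\tilde K+\epsilon\{W,\tilde K\}$. If $X$ contains no hot site, then $\Psi_X=Q_X$. Otherwise, assign $X$ to its site of largest amplitude. The factors without cutoff in $\Psi_X$ have total degree at most six, and a derivative of $K_k$ costs a factor $Ck$. Thus (S2) gives

$$|\Psi|\le Cr^4\sum_i\big[e^{-n}+|z_i|^6\,\mathbf 1_{|z_i|>r/2}\big]. \tag{S4}$$

For a segment $\Gamma$, a superscript $\Gamma$ means that only terms with $X\subset\Gamma$ are kept. Since (S1) holds for each $X$, Eqs. (S1)–(S4) also hold for the open chain on $\Gamma$.

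### B. Reduction to a finite segment

We use a light-cone argument of the type in Ref. [11]. Fix a large time $T$ and put $L=\lceil T^3\rceil$. Let $\Gamma=\{-L,\dots,L\}$ if $N\ge2L+2$, and let $\Gamma$ be the whole ring otherwise. Let $z^\Gamma(t)$ be the motion on $\Gamma$ with the same initial data.

**Lemma 2.** *Suppose the initial law is translation invariant with $\langle|z_0|^{24}\rangle\le C$. For $t\le T$ one has $\langle|z_0|^{12}\rangle_t\le CT^{18}$. Moreover, $|z_0(t)-z_0^\Gamma(t)|\le1$ on the event*

$$\mathcal E=\{|z_j(0)|^4\le T+\operatorname{dist}(j,\Gamma)\ \text{for all }j\}.$$

*Proof.* Let $h_j$ be the undriven energy at site $j$, including half of each adjacent bond. Then $|z_j|^2\le Ch_j$, and the energy current through a bond is at most $C(h_j+h_{j+1})$. The drive supplies power at most $C|p_j|\le C(h_j/T+T)$.

Therefore $E_i=\sum_je^{-\operatorname{dist}(i,j)/T}h_j$ obeys $\dot E_i\le CE_i/T+CT^2$. It follows that

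$$h_i(t)\le C\,(E_i(0)+T^3)$$

for either dynamics. This gives the moment bound.

On $\mathcal E$ it also gives $x_i^2\le CT^3$ throughout $\Gamma$, so the forces have Lipschitz constant $CT^3$. For $k<L$, the differences $d_k=\max_{|i|\le k}|x_i-x_i^\Gamma|$ satisfy

$$d_k(t)\le CT^3\int_0^t(t-s)\,d_{k+1}(s)\,ds .$$

Iterating,

$$d_1\le CT^{3/2}\frac{(CT^5)^{L-1}}{(2L-2)!}\le CT^{3/2}(C'/T)^{L-1}.$$

The momentum difference at site $0$ is at most $CT^4\sup_td_1$. Both tend to zero for large $T$. ∎

Let $\pi_t$ be the probability that site $0$ is hot. Translation invariance, (S4) and Cauchy–Schwarz now give

$$\frac{\langle|\Psi|\rangle_t}N\le Cr^4\big(e^{-n}+T^9\pi_t^{1/2}\big),\qquad\pi_t\le\mathbb P(\mathcal E^c)+\mathbb P\big(|z_0^\Gamma(t)|>r/4\big). \tag{S5}$$

### C. The quench: proof of Theorem 1(a)

Choose

$$r^4=\epsilon^{-2+2\kappa},\qquad\xi=\epsilon^{-2+3\kappa},\qquad T=\xi/\epsilon .$$

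Then $q=\epsilon^\kappa$ and $n\le\xi$. Outside an event of probability smaller than any power of $\epsilon$, the event $\mathcal E$ holds and $|z_j(0)|^4\le\epsilon^{-\kappa/2}$ on $\Gamma$. We show that $|z_i^\Gamma(t)|\le r/4$ up to time $T$ for such data. We use a weighted energy, as Ref. [12] does for the nonlinear Schrödinger equation.

Fix $i\in\Gamma$ and put $w_j=e^{-\operatorname{dist}(i,j)/\xi}$ and $w_X=\max_{j\in X}w_j$. Define

$$K^w=\sum_{X\subset\Gamma}w_XK_X,\qquad\mathcal M=\sum_{j\in\Gamma}w_j(1+|z_j|^4).$$

Along the motion on $\Gamma$, (S1) yields

$$\frac{dK^w}{dt}=\sum_Xw_XQ_X+\epsilon\sum_{Y,Y'}(w_{Y'}-w_{Y\cup Y'})\{W_Y,K_{Y'}\}.$$

In the last sum, only bonds $Y$ with exactly one end in $Y'$ contribute. Their weight difference is at most $Cw_{Y'}/\xi$. Bond terms are quadratic, so the bracket does not raise the degree. Weights within one set $X$ are comparable because $n\le\xi$.

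As long as all $|z_j|\le r$, (S2) therefore gives

$$|\dot K^w|\le C(e^{-n}+\epsilon/\xi)\mathcal M\le C\mathcal M/T,\qquad c\mathcal M-C\xi\le K^w\le C\mathcal M .$$

By Gronwall's inequality,

$$|z_i^\Gamma(t)|^4\le\mathcal M(t)\le C\xi\epsilon^{-\kappa/2}=C\epsilon^{\kappa/2}r^4\le(r/4)^4 .$$

This holds for every $i\in\Gamma$, so by continuity no site reaches amplitude $r$ before time $T$.

By (S5), $\langle|\Psi|\rangle_t/N$ is smaller than any power of $\epsilon$. Hence $\langle\tilde K\rangle_t/N$ changes by at most $\epsilon$. Now (S3) and $\overline W\ge\sum_i(c|z_i|^4-C)$ give $\langle|z_0|^4\rangle_t\le C$, and then (1). ∎

It remains to check that the microcanonical state at energy $Ne_0$ satisfies the hypothesis. Its position density is proportional to $(Ne_0-U(x))_+^{N/2-1}$, where the potential $U\ge0$ has Hessian at least $\omega_0^2$. This density is even, and minus its logarithm has Hessian at least $\omega_0^2/6e_0$. Each $x_i$ therefore has moments bounded by those of a Gaussian of variance $6e_0/\omega_0^2$ [13]. Given $x$, the momentum is uniform on a sphere of radius at most $\sqrt{2Ne_0}$, so each $p_i$ is also uniformly sub-Gaussian.

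### D. The prethermal ensemble: proof of Theorem 1(b)

Choose $r=\epsilon^{-1/6}$. Then $q=\epsilon^{2/3}$, $qr^4=1$ and $n\ge cr^4$.

*Tails.* Put $a=\beta\tilde\lambda/32$, and condition $\nu_t^\Gamma$ on all sites except $i$. By (S3), the correction $\tilde K-\overline W$ changes the conditional density by a bounded factor. In the conditional mean of $e^{a|z_i|^4}$, drop the nonnegative bond terms from the numerator and restrict the denominator to $|z_i|\le1$. This bounds the mean by

$$Ce^{C(|z_{i-1}|^2+|z_{i+1}|^2)}\le C'e^{a(|z_{i-1}|^4+|z_{i+1}|^4)/4}.$$

As in Dobrushin's compactness argument, Hölder's inequality shows that the finite number $m=\max_i\nu_t^\Gamma(e^{a|z_i|^4})$ obeys $m\le C'\sqrt m$. Thus

$$\nu_t^\Gamma(e^{a|z_i|^4})\le C,\qquad\nu_t^\Gamma(|\Psi^\Gamma|)\le C|\Gamma|e^{-c_1r^4}, \tag{S6}$$

where the second bound uses (S4). These hold for every segment and for the ring. The first also holds for $\mu$.

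*Stationarity on the segment.* Integration by parts gives $\nu_t^\Gamma(\{W^\Gamma,\tilde K^\Gamma\})=0$. Hence the density satisfies

$$(\partial_t+\epsilon\{W^\Gamma,\cdot\})\,\nu_t^\Gamma=-\beta\big[\Psi^\Gamma-\nu_t^\Gamma(\Psi^\Gamma)\big]\nu_t^\Gamma .$$

The flow preserves volume. By Duhamel's formula and (S6), the evolution of $\nu_0^\Gamma$ stays within $CT|\Gamma|e^{-c_1r^4}$ of $\nu_t^\Gamma$ in $L^1$.

*Comparison with the ring.* If $\Gamma$ is not the whole ring, write $\tilde K=\tilde K^\Gamma+\tilde K^{\Gamma^c}+K^\partial$. Every set contributing to $K^\partial$ contains an endpoint of $\Gamma$. By (S3), $K^\partial$ consists of two nonnegative bond terms and a bounded term. By (S6), its mean in $\nu_0^\Gamma\otimes\nu_0^{\Gamma^c}$ is bounded. Jensen's inequality for the normalization then gives

$$\nu_0\le C\,\nu_0^\Gamma\otimes\nu_0^{\Gamma^c}.$$

Also $\mathbb P(\mathcal E^c)\le CT^3e^{-aT}$. Combining these facts in (S5), we find $\pi_t\le CT^4e^{-c_2r^4}$ for $T\ge r^4$.

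*Entropy.* As in the relative entropy method [14], Liouville's theorem gives

$$\frac d{dt}S(f_t|\nu_t)=\beta\,[f_t(\Psi)-\nu_t(\Psi)].$$

By (S5) and (S6), $S(f_t|\nu_t)/N\le CT^{12}e^{-c_3r^4}$ for $t\le T$. The choice $T=e^{c_3r^4/14}$ proves the first bound in (2).

*Energy.* We use the entropy inequality $f(A)\le S(f|\nu)+\ln\nu(e^A)$. For $A=a\sum_i|z_i|^4$, the partition functions involved lie between $e^{-CN}$ and $e^{CN}$. Hence $f_t(|z_0|^4)\le C$. By Jensen's inequality and (S3),

$$S(f_t|\mu)\le S(f_t|\nu_t)+\beta f_t(\overline W-\tilde K)+\beta\mu(\tilde K-\overline W)\le CqN .$$

Now take $A=s\sum_i[|z_i|^2-\mu(|z_0|^2)]$. The tilted nearest-neighbour measure $e^A\mu$ has a strictly positive, symmetric Hilbert–Schmidt transfer kernel, analytic in $s$. Its leading eigenvalue is simple and isolated. So $\ln\mu(e^A)\le CNs^2$ for small $s$, uniformly in $N$.

The entropy inequality with $s=\pm\sqrt q$ gives $|f_t(|z_0|^2)-\mu(|z_0|^2)|\le C\sqrt q$. Since $e(t)=\Omega^2f_t(|z_0|^2)/2+O(\epsilon)$, the second bound in (2) follows. ∎

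## III. Detailed calculations for the $p$-spin spherical model

### A. Size of the disorder

This is a standard net argument [15]. On fixed real unit vectors, the interaction tensor is Gaussian with variance at most $p!J^2/2N$. Its real norm is at most twice its maximum over a product of $1/2p$-nets, which has at most $(1+4p)^{pN}$ points. So the real norm exceeds $2y$ with probability at most

$$2(1+4p)^{pN}e^{-Ny^2/(p!J^2)}.$$

The complex norm is at most $2^p$ times the real one. Taking $y=C_pJ$ gives the stated bound on $\mathcal U$.

### B. Raising and lowering operators

Put $h=\hbar/N$ and $\Lambda=\ell+N/2-1$, so that $\hat\omega=h\Lambda$. Split $x_i=b_i+b_i^\dagger$ into the parts that lower and raise $\ell$. On a harmonic polynomial $\psi$ of degree $\ell$,

$$b_i\psi=\frac{\partial_i\psi}{2\Lambda},\qquad b_i^\dagger\psi=x_i\psi-\frac{|x|^2\partial_i\psi}{2\Lambda}.$$

Composing these formulas gives $(2\Lambda+2)b_ib_j^\dagger=\delta_{ij}+2\Lambda b_j^\dagger b_i-2b_i^\dagger b_j$. Therefore

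$$\frac1h[b_i,b_j^\dagger]=\frac{\delta_{ij}-2b_j^\dagger b_i-2b_i^\dagger b_j}{2(\hat\omega+h)},\qquad[b_i,b_j]=[b_i^\dagger,b_j^\dagger]=0. \tag{S7}$$

A *word* of length $d$ is an operator $B=\sum M_{i_1\dots i_d}b^{\#}_{i_1}\cdots b^{\#}_{i_d}$ with a fixed pattern of daggers. It shifts $\ell$ by a fixed integer $s$, with $|s|\le d$.

Two properties of the tensor norm keep the estimates independent of $N$. First, it is submultiplicative under tensor products and, by Cauchy–Schwarz, under one contraction between two tensors. Second, a trace within one tensor costs at most a factor $N$.

**Lemma 3.** *On input states with $\hat\omega\ge\hbar d$, a word has operator norm at most $128^d\|M\|$.*

*Proof.* It suffices to fix $\ell$ and take $d\ge1$. The hypothesis reads $\Lambda\ge Nd$.

Embed the harmonic polynomials in Bargmann–Fock space, where $a_i=\partial_i$ and $a_i^\dagger=\zeta_i$. For a harmonic polynomial of degree $\ell$, the squared Fock norm is $N(N+2)\cdots(N+2\ell-2)$ times its squared norm on the normalized sphere [16]. Under the resulting isometry,

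$$b_i=a_i(2\Lambda)^{-1/2},\qquad b_i^\dagger=\big[a_i^\dagger-(a^\dagger\!\cdot a^\dagger)\,a_i(2\Lambda)^{-1}\big](2\Lambda+2)^{-1/2}.$$

All intermediate values of $\Lambda$ are at least half the initial one. So $B$ is a sum of at most $2^d$ words in $a,a^\dagger$. Each has some length $m\le3d$, tensor norm at most $\|M\|$, and prefactor at most $\Lambda^{-m/2}$.

Use Wick's theorem to move all annihilators to the left. There are at most $\binom m{2j}m^j$ terms with $j$ contractions, each with tensor norm at most $N^j\|M\|$.

Such a term has length $m'=m-2j$. Its matrix elements are Gaussian integrals of its anti-Wick (Berezin) symbol, which is bounded by $N^j\|M\||\zeta|^{m'}$. Under the weight $|\psi|^2e^{-|\zeta|^2}$ with $\psi$ homogeneous, $|\zeta|^2$ is a Gamma variable of shape $\deg\psi+N$. Both degrees involved are at most $\ell+m$. By Cauchy–Schwarz, the term has norm at most $N^j\|M\|(\ell+N+2m)^{m'/2}$.

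Summing over $j$ gives at most

$$\|M\|\big(\sqrt{Nm}+\sqrt{\ell+N+2m}\,\big)^m\le\|M\|(4\sqrt\Lambda)^m .$$

The total is at most $2^d4^{3d}\|M\|$. ∎

### C. Estimates inside the window

Set $\{A,B\}=(i/h)[A,B]$ and $D=\partial_t+\{\hat\omega^2/2,\cdot\}$. The Heisenberg derivative is then $\mathcal L=D+\operatorname{ad}V$. For $0\le k\le n$, define

$$I_k=\big[\omega_1-\tfrac w4+pkh,\ \omega_2+\tfrac w4-pkh\big],\qquad\rho_k=\tfrac w4\big(1-\tfrac k{2n}\big),$$

$$|f|_k=\sum_{j=0}^{n-k}\frac{\rho_k^j}{j!}\sup_{I_k}|f^{(j)}| .$$

Since $pnh\le w/4$, every $I_k$ contains the window. The norms are submultiplicative and decrease with $k$. For $|s|\le pm$,

$$|f(\cdot-sh)|_{k+m}\le|f|_k,\qquad\frac1h|f(\cdot-sh)-f|_{k+m}\le\frac{8pn}w|f|_k. \tag{S8}$$

For the second bound, write the difference as an integral of $f'$. Then use $(j+1)\rho_{k+m}^j(\rho_k-\rho_{k+m})\le\rho_k^{j+1}$ and $\rho_k-\rho_{k+m}=wm/8n$.

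If a point $y$ is at distance at least $3\delta/4$ from $I_k$, a geometric series gives

$$|(\,\cdot-y)^{-1}|_k\le2/\delta. \tag{S9}$$

Let $\mathfrak g_k$ consist of operators $A(t)$ with harmonics $|l|\le k$ that shift $\ell$ by at most $pk$, and that admit a finite representation

$$P_{I_k}A=P_{I_k}\sum_\alpha e^{il_\alpha\Omega t}f_\alpha(\hat\omega)B_\alpha .$$

Here $|l_\alpha|\le k$, and $B_\alpha$ is a word of length at most $pk$ with tensor $M_\alpha$. Define $\|A\|$ as the infimum of $\sum_\alpha|f_\alpha|_k\|M_\alpha\|$ over representations. In particular $\|V\|\le2^p\mathcal U$.

*Condition (i).* When the output frequency lies in $I_{k+m}$, both factors in a product of grades $k$ and $m$ may be replaced by their representations. For words $B,B'$ with shifts $s,s'$,

$$[fB,gB']=f\,g(\hat\omega-sh)\,[B,B']+\Big(f\,[g(\hat\omega-sh)-g]-g\,[f(\hat\omega-s'h)-f]\Big)B'B .$$

By Leibniz's rule, $[B,B']$ contains at most $p^2km$ commutators (S7). Each produces one contraction and two tensor products, with coefficients of total modulus $5/2$. Its denominator, moved to the left, takes values in $I_0\subset[3\delta/4,\infty)$, where we use $0\in\mathcal R_n$. Equations (S8) and (S9) therefore give

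$$\|\{A,A'\}\|\le\Big(\frac{5p^2km}\delta+\frac{16pn}w\Big)\|A\|\|A'\| .$$

So (i) holds with $\gamma=21p^2n/w$.

*Condition (ii).* Consider a matrix block with harmonic $l$, shift $s$ and output frequency $\omega$. On it, $D$ is multiplication by

$$i\,[l\Omega+s(\omega-sh/2)].$$

Call the block *active* if $s\ne0$ and its mean frequency $\omega-sh/2$ lies in $I_0$. Let $\mathcal G=-D^{-1}$ on active blocks and zero on the others. Let $\Pi$ keep the others.

For outputs in $I_k$, every block with $s\neq0$ is active. There $\Pi$ keeps exactly the words with $s=0$, so $\|\Pi R\|\le\|R\|$. The points $-l\Omega/s$ are at least $3\delta/4$ from $I_0$, so (S9) gives $\|\mathcal GR\|\le2\|R\|/\delta$.

Lemma 1 therefore applies, with $\delta/2$ and $2^p\mathcal U$ in place of $\delta$ and $\mathcal U$. Its parameter is

$$\theta=336\,p^22^p\,\frac{n\,\mathcal U}{\delta w}.$$

### D. The barrier: proof of Theorem 2

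We use an Ehrenpreis cutoff. Convolve the unit step at the midpoint of the window with $n+1$ centered uniform densities of width $w/(2n+2)$. The result $F$ vanishes below $\omega_1+w/4$ and equals one above $\omega_2-w/4$. It satisfies $|F^{(j)}|\le(8n/w)^j$ for $j\le n$, so $|F|_0\le e^{2n}$.

An inactive block either preserves $\ell$ or has both frequencies on the same side of the window. Thus $\{Z,F(\hat\omega)\}=0$. Also $DF=0$. By Lemma 1,

$$A=\sum_{k<n}\Phi_kF\qquad\text{satisfies}\qquad\mathcal LA=\{V,\Phi_{n-1}F\}.$$

Each $\Phi_kF$ with $k\ge1$, and also $\mathcal LA$, is a sum of nested commutators with $F$. Their factors shift $\hat\omega$ by at most $pnh\le w/4$ in total. If the input or output frequency lies outside $(\omega_1,\omega_2)$, then $F$ is constant on all intermediate frequencies and the commutator vanishes. Hence $A-1$ has finite rank, and

$$P_{\ge\omega_2}A=P_{\ge\omega_2},\qquad AP_{\le\omega_1}=0. \tag{S10}$$

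For the same reason, $\mathcal LA$ has outputs only in the window. Its words have length at most $pn$, and their input frequencies are at least $\omega_1-w/4\ge pn\hbar$. Lemmas 1 and 3 give

$$\|\mathcal LA\|_{\rm op}\le128^{pn}\,\gamma\,2^p\mathcal U\,\theta^{n-1}e^{2n}\le\delta\Big(\frac{C_p\,n\,\mathcal U}{\delta w}\Big)^n,$$

with $C_p=336\,e^2p^2\,256^p$. Finally,

$$A(t)U(t,t')-U(t,t')A(t')=\int_{t'}^tU(t,\tau)\,(\mathcal LA)(\tau)\,U(\tau,t')\,d\tau .$$

Multiply by $P_{\ge\omega_2}$ on the left and $P_{\le\omega_1}$ on the right. Equation (S10) then gives (3).

For the classical statement, fix $N,t,t'$ and let $\hbar\to0$. The Schrödinger equation is $ih\partial_t\psi=(-h^2\Delta/2+V)\psi$. By Egorov's theorem [17], a wave packet concentrating at one phase-space point concentrates, after any fixed time, at its classical image. If a classical trajectory goes from $|\dot x|<\omega_1$ at $t'$ to $|\dot x|>\omega_2$ at $t$, the left side of (3) therefore tends to one. Since $t_*$ does not depend on $\hbar$, we get $|t-t'|\ge t_*$. ∎

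### E. Energy growth: proof of the corollary

Let $\hbar\le\hbar_0$. For large $y$, apply Theorem 2 to the window $[y,(1+\eta)y]$ with

$$\delta=\frac y2,\qquad n=\Big\lfloor\frac{\eta y}{4p(\Omega+\hbar_0)}\Big\rfloor .$$

The hypotheses hold because $\mathcal R_n\subset[0,y/2]$ and $4pn\hbar\le\eta y$. The base of the power in (3) is at least a constant times $y$. Hence $t_*\ge e^{2cy\ln y}$ for large $y$.

Put $y_t=C\ln(t+16)/\ln\ln(t+16)$ with $C$ large. For $y\ge y_t$ we have $t<e^{cy\ln y}$, so

$$\|P_{\ge(1+\eta)y}\psi(t)\|\le\|P_{>y}\psi(0)\|+e^{-cy\ln y}.$$

For $y<y_t$, bound the left side by one. Taking the norm in $L^2(2y\,dy)$ gives

$$\frac{\bar\omega(t)}{1+\eta}\le\bar\omega(0)+y_t+C .$$

Exchanging the two times gives the reverse inequality, and (4) follows. Mixed states are covered by purification.

Classically, the crossing-time bound gives $|\dot x(t)|\le(1+\eta)\max(|\dot x(0)|,y_t)$ and its time reverse on every trajectory. Taking the $L^2$ norm over initial conditions gives (4). ∎
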